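\documentclass[11pt,reqno]{amsart}
\usepackage{euscript,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\def\bR{\mathbb{R}}
\def\cR{\EuScript{R}}
\def\cH{\EuScript{H}}
\def\cO{\EuScript{O}}
\def\cM{\mathcal{M}}

\title[Equality of pressures for rank one geodesic flows]{An elementary proof of the equality of pressures\\ for rank one geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfert and Schapira compared the topological pressure, the critical exponent and the Gurevich pressures of a potential for the geodesic flow of a compact rank one manifold. We give a short geometric proof of their theorem. Pesin theory and the thermodynamics of basic sets are replaced by the flat strip theorem and a ping-pong argument in the fundamental group. For potentials that are constant on the higher rank set, the argument needs no H\"older condition and works in every dimension.
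\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the pressures attached to the geodesic flow $(g^t)_{t\in\bR}$ of a smooth compact connected manifold $M$ of nonpositive curvature and dimension at least two. A vector of $T^1M$ is \emph{regular} if its geodesic carries no nonzero parallel orthogonal Jacobi field, and \emph{singular} otherwise. Regular vectors form an open invariant set $\cR$, whose complement is the \emph{higher rank set} $\cH$. We assume that $M$ has \emph{rank one}, that is, $\cR\neq\emptyset$.

Let $\varphi\colon T^1M\to\bR$ be a continuous \emph{potential}. Its \emph{variational pressure} is
\[
 P_\cM(\varphi)\eqdef\sup_{\mu\in\cM}\Big(h(\mu)+\int\varphi\,d\mu\Big),
\]
where $\cM$ is the set of invariant probability measures. By the variational principle it equals the \emph{topological pressure} $P_{top}(\varphi)$, recalled in Section~\ref{sec:top}.

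Two other notions come from geometry. Let $\Pi$ be the set of primitive periodic orbits, where only one orbit is kept in each free homotopy class, and let $\Pi_\cR$ and $\Pi_\cH$ be its regular and singular parts. Write $\ell(\beta)$ for the period of $\beta$. The \emph{Gurevich pressure} is
\[
 P_{Gur}(\varphi)\eqdef\limsup_{T\to\infty}\frac1T\log
 \sum_{\beta\in\Pi,\ T-1\le\ell(\beta)<T}e^{\int_\beta\varphi},
\]
and the \emph{regular Gurevich pressure} $P_{Gur,\cR}(\varphi)$ is obtained by summing over $\Pi_\cR$ only. Next, let $X$ be the universal cover of $M$ and $\Gamma$ its deck group; we also write $\varphi$ for the lifted potential. For $x\in X$, let $\delta_{\Gamma,\varphi,x}$ be the \emph{critical exponent} in $\sigma$ of the series
\[
 \sum_{\gamma\in\Gamma}e^{\int_x^{\gamma x}\varphi-\sigma d(x,\gamma x)},
\]
and put $\delta_{\Gamma,\varphi}\eqdef\sup_x\delta_{\Gamma,\varphi,x}$.

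In negative curvature all these numbers agree. In rank one, the comparison involves two further objects. First, for surfaces, Burns and Gelfert \cite[Theorem 1.5]{BurGel:14} constructed basic sets (compact, locally maximal, transitive hyperbolic sets) $\Lambda_1\subset\Lambda_2\subset\cdots\subset\cR$ such that every basic set $\Lambda\subset\cR$ with $\Lambda\ne\cR$ lies in some $\Lambda_k$. We use no other property of this sequence. Second, let
\begin{equation}\label{eq:eps}
 \varepsilon_0\eqdef h_\cR-h_\cH,\qquad
 h_*\eqdef\limsup_{T\to\infty}\frac1T\log\#\{\beta\in\Pi_*\colon\ell(\beta)<T\},
\end{equation}
be the difference between the growth rates of regular and singular periodic orbits (see Remark~\ref{rem:eps}). It is positive by Knieper \cite{Kni:98}. Let $\cM(\cR)$ and $\cM(\cH)$ be the sets of $\mu\in\cM$ carried by $\cR$ and by $\cH$.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth compact rank one manifold and $\varphi\colon T^1M\to\bR$ a continuous potential. Then
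\begin{equation}\label{eq:ineq}
 P_{Gur,\cR}(\varphi)\le P_{Gur}(\varphi)\le\delta_{\Gamma,\varphi}\le P_{top}(\varphi)=P_\cM(\varphi).
\end{equation}
The first inequality is an equality if
\begin{equation}\label{eq:cond}
 \max_{\mu\in\cM(\cH)}\int\varphi\,d\mu<\inf_{\mu\in\cM(\cR)}\int\varphi\,d\mu+\varepsilon_0 .
\end{equation}
If $\varphi|_\cH$ is constant, then for every $x\in X$
\begin{equation}\label{eq:equal}
 P_{Gur,\cR}(\varphi)=P_{Gur}(\varphi)=\delta_{\Gamma,\varphi,x}=\delta_{\Gamma,\varphi}=P_{top}(\varphi)=P_\cM(\varphi),
\end{equation}
and when $M$ is a surface this number also equals $\sup_{k\ge1}P_{top}(\varphi,\Lambda_k)$.
\end{theorem}

This is the main theorem of Gelfert and Schapira \cite[Theorem 1.1]{GelSch:14}, except that they obtain \eqref{eq:equal} for H\"older potentials on surfaces, and without the term $\delta_{\Gamma,\varphi,x}$. The difficulty lies in \eqref{eq:equal}. They deduce it from the thermodynamics of basic sets and from the convergence $P_{top}(\varphi,\Lambda_k)\to P_{top}(\varphi)$ of \cite[Theorem 6.2]{BurGel:14}, which rests on Katok's horseshoe theorem.

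A second route is provided by Burns, Climenhaga, Fisher and Thompson \cite{BCFT:18}. They use nonuniform specification and a pressure gap to count regular closed geodesics, iterates included, for H\"older potentials that are constant near $\cH$. By uniform approximation, the growth rate they find persists for continuous potentials constant on $\cH$, in any dimension. So it is the proof, rather than the added generality, that is new here. Wu \cite{Wu:25} identifies the critical exponent with the pressure for H\"older potentials with a pressure gap. Some hypothesis on $\varphi$ is necessary: the flat cylinder example of \cite[Section 3.5]{GelSch:14} rules out the formula stated for all continuous potentials in \cite{Amr:13}.

Our proof of \eqref{eq:equal} uses no Lyapunov exponents, and no invariant measures beyond the variational principle. It has two steps. First, if $\varphi|_\cH$ is constant, moving the ends of a long geodesic segment by \emph{any} bounded amount changes the integral of $\varphi$ by a small fraction of the length. Second, such a move turns every long segment, singular or not, into a loop that leaves and returns almost in the direction of one fixed regular vector. These loops can be concatenated freely, and their products are represented by regular closed geodesics.

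Several ingredients are borrowed. Lemma~\ref{lem:ballmann} is due to Ballmann \cite[Section III.3]{Bal:95}. Free semigroups of almost full critical exponent go back to Bishop and Jones \cite{BisJon:97}; they are constructed with potentials in negative curvature in \cite[Section 4.4]{PauPolSch:15}, and for groups with a contracting element by Yang \cite{Yan:19}. Lemma~\ref{lem:finite} is a version of Yang's extension lemma and of a device from \cite{AbeMarSoi:95}. Flat strip arguments close to Lemma~\ref{lem:dist} occur in \cite{BurGel:14,BCFT:18}. Lemma~\ref{lem:easy} follows Manning \cite{Man:79}, Pollicott \cite{Pol:96} and Knieper \cite{Kni:98}, and Lemma~\ref{lem:basic} is essentially in \cite{BurGel:14}. All of these lemmas are proved below.

\begin{remark}\label{rem:eps}
In \cite{GelSch:14}, $\varepsilon_0$ is described as the difference of the two growth rates, but is displayed as the upper limit of $\frac1T\log$ of the quotient of the two counting functions. The proof there bounds this quotient from below for all large $T$, so it uses the lower limit. The lower limit equals \eqref{eq:eps}, because $h_\cR$ is a true limit \cite{Kni:98}. The two readings agree whenever $h_\cH$ is a limit as well, in particular on surfaces, where the singular growth is subexponential \cite{Kni:98}. Should they differ on some manifold, neither that proof nor ours covers the larger constant.
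\end{remark}

Section~\ref{sec:geom} contains the geometry, in which the potential plays no role. The pressures are compared in Section~\ref{sec:pressure}, which ends with the proof of Theorem~\ref{thm:main}.

\section{Geometric preliminaries}\label{sec:geom}

\subsection{Geodesics and periodic orbits}

Geodesics are oriented and have unit speed, and a \emph{line} is a complete geodesic of $X$. Let $\overline X=X\cup\partial X$ be the usual compactification. For $u\in T^1X$, let $c_u$ be the line with $\dot c_u(0)=u$, and $u^\pm\in\partial X$ its endpoints. Balls $B(x,r)$ are closed. Fix $\rho>0$ such that
\begin{equation}\label{eq:rho}
 d(x,\gamma x)>5\rho\qquad\text{for all }x\in X,\ \gamma\in\Gamma\setminus\{1\}.
\end{equation}
Every $\gamma\ne1$ has an \emph{axis}, a line $c$ with $\gamma c(t)=c(t+\ell)$ for some $\ell>0$. We use the following classical facts; see \cite{Bal:95}, and \cite{Bal:82} for the last one.
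\begin{itemize}
\item[(G1)] The distance between two geodesics of $X$ is a convex function of time. So is the distance from a geodesic to a convex set.
\item[(G2)] If a line stays at bounded distance from another one, then either they have the same image, or they bound a flat strip and are both singular.
\item[(G3)] Every $\Gamma$-orbit in $\partial X$ is dense, and the geodesic flow on $T^1M$ is topologically transitive.
\end{itemize}
By (G2), a regular closed geodesic is alone in its free homotopy class. Hence every regular primitive periodic orbit belongs to $\Pi_\cR$.

\subsection{Geodesics near a regular vector}

\begin{lemma}\label{lem:ballmann}
Let $W$ be a neighborhood of a regular vector $v\in T^1X$. There are open neighborhoods $U$ of $v^-$ and $V$ of $v^+$ in $\overline X$ such that every segment or line from $\overline U$ to $\overline V$ has a tangent vector in $W$.
\end{lemma}

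\begin{proof}
It suffices to treat segments from $U$ to $V$, and then shrink $U$ and $V$. Let $o$ be the base point of $v$, and let $p_n\to v^-$ and $q_n\to v^+$ be points of $X$. We show that $d(o,[p_n,q_n])\to0$. The tangent vectors at the points nearest to $o$ then tend to $v$, which proves the lemma.

Suppose that along a subsequence this distance exceeds $\varepsilon>0$. Slide $p_n$ and $q_n$ towards $o$, along $[o,p_n]$ and $[o,q_n]$, until it equals $\varepsilon$. The new points still tend to $v^-$ and $v^+$, since otherwise the segments would accumulate on a piece of $c_v$ containing $o$. By (G1), $[o,p_n]\cup[o,q_n]$ lies within $\varepsilon$ of $[p_n,q_n]$. So the segments accumulate on a line $c$ with $d(o,c)=\varepsilon$ and $d(c_v(t),c)\le\varepsilon$ for all $t$. This contradicts (G2).
\end{proof}

Fix a periodic orbit $\beta_0$, and a regular vector $v\in T^1X$ that does not project into $\beta_0$. Let $o$ be its base point. Choose a compact neighborhood $W$ of $v$ whose projection to $T^1M$ lies in $\cR\setminus\beta_0$, and whose vectors $u$ are based in $B(o,\rho)$ and satisfy $u^-\ne v^+$. Take $U$ and $V$ from Lemma~\ref{lem:ballmann}. The backward rays of the vectors of $W$, with their endpoints, form a compact subset of $\overline X$ that misses $v^+$. So we can shrink $V$ to get
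\begin{equation}\label{eq:back}
 c_u(t)\notin V\qquad\text{for all }u\in W,\ t\le0 .
\end{equation}

\subsection{Shadows and products}

The \emph{shadow} of $\gamma\in\Gamma$ is
\[
 \cO(\gamma)\eqdef\{z\in X\colon[o,z]\text{ meets }B(\gamma o,\rho)\}.
\]
If $\gamma_no\to\xi\in\partial X$, then every neighborhood of $\xi$ eventually contains $\cO(\gamma_n)$. For an open set $V'\subset V$ that meets $\partial X$, put
\[
 \Gamma(V')\eqdef\{\gamma\in\Gamma\colon\cO(\gamma^{-1})\subset U,\ \cO(\gamma)\subset V'\}.
\]
The next two lemmas say that almost every element of $\Gamma$ can be brought into this set by a bounded correction, and that elements of this set multiply well.

\begin{lemma}\label{lem:finite}
There is a finite set $F\subset\Gamma$ such that $F\gamma F^{-1}$ meets $\Gamma(V')$ for all but finitely many $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
By (G3) and compactness, there is a finite set $F$ such that each point of $\partial X$ is sent into $U$ by some element of $F$, and into $V'$ by some element of $F$. Suppose that infinitely many $\gamma_n$ fail. We can assume that $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\zeta$, with $\xi,\zeta\in\partial X$. Choose $f,f'\in F$ with $f\xi\in V'$ and $f'\zeta\in U$, and put $s_n=f\gamma_nf'^{-1}$. Then $s_no\to f\xi$ and $s_n^{-1}o\to f'\zeta$. Hence $s_n\in\Gamma(V')$ for large $n$, a contradiction.
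\end{proof}

\begin{lemma}\label{lem:product}
Let $s_1,\dots,s_n\in\Gamma(V)$. Put $w_0=1$, $w_i=s_1\cdots s_i$ and $w=w_n$.
\begin{enumerate}
\item We have $wo\in\cO(s_1)$ and $w^{-1}o\in\cO(s_n^{-1})$.
\item The element $w$ has an axis $c$, and there are times $t_0<t_1<\dots<t_n$ such that $\dot c(t_i)\in w_iW$ and $c(t_n)=wc(t_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $n=1$ is clear. By induction, the segment from $s_1^{-1}o$ to $s_2\cdots s_no$ runs from $U$ to $V$, so it meets $B(o,\rho)$. Translating by $s_1$ gives $wo\in\cO(s_1)$. The segment from $w_{n-1}^{-1}o$ to $s_no$ gives the other claim in the same way.

(2) We have $wo\in V$ by (1), and $o\notin V$ by \eqref{eq:back}. So $w\neq1$. Let $c$ be an axis of $w$. By (1) applied to the powers of $w$, its endpoints $\lim w^{-k}o$ and $\lim w^ko$ lie in $\overline U$ and $\overline V$. Hence $c$ has a tangent vector in $W$. The same holds for $w_i^{-1}c$, which is an axis of $s_{i+1}\cdots s_ns_1\cdots s_i$. This gives $t_0,\dots,t_{n-1}$, and we define $t_n$ by $c(t_n)=wc(t_0)$. Finally,
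\[
 c(t_i)\in B(w_io,\rho)\subset w_{i-1}\cO(s_i)\subset w_{i-1}V,
\]
whereas $c((-\infty,t_{i-1}])$ misses $w_{i-1}V$ by \eqref{eq:back}. So $t_i>t_{i-1}$.
\end{proof}

\section{Pressure}\label{sec:pressure}

\subsection{Pressure of a family of segments}

A \emph{family} is a collection $A$ of geodesic segments of $M$, of which only finitely many have length below any given bound. Its pressure is
\[
 P(A)\eqdef\limsup_{T\to\infty}\frac1T\log\sum_{\alpha\in A,\ T-1\le\ell(\alpha)<T}e^{\int_\alpha\varphi}.
\]
This is also the critical exponent of $\sum_{\alpha\in A}e^{\int_\alpha\varphi-\sigma\ell(\alpha)}$. In particular the width of the window $[T-1,T)$ is irrelevant, and the pressure of a finite union is the largest of the pressures. We have $P_{Gur}(\varphi)=P(\Pi)$ and $P_{Gur,\cR}(\varphi)=P(\Pi_\cR)$. Likewise $\delta_{\Gamma,\varphi,x}$ is the pressure of the \emph{loops at $x$}, that is, of the projections of the segments $[x,\gamma x]$. For a compact invariant set $K\subset T^1M$, we write $P_{Gur}(\varphi,K)$ for the pressure of the orbits of $\Pi$ contained in $K$.

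Call two segments \emph{$r$-close} if they have lifts $[x,y]$ and $[x',y']$ with $d(x,x')\le r$ and $d(y,y')\le r$.

\begin{lemma}\label{lem:dist}
For every $\eta>0$ there are $r>0$ and $C>0$ such that all $r$-close segments $\alpha,\alpha'$ satisfy
\[
 \Big|\int_\alpha\varphi-\int_{\alpha'}\varphi\Big|\le\eta\,\ell(\alpha)+C .
\]
If $\varphi|_\cH$ is constant, such a $C$ exists for every $r>0$.
\end{lemma}

\begin{proof}
Call two lines $c,c'$ \emph{neighbors} on an interval if $d(c(t),c'(t))\le3r$ on that interval. We claim that there is $\tau>0$ such that all neighbors on $\bR$ satisfy
\begin{equation}\label{eq:block}
 \Big|\int_0^\tau\big(\varphi(\dot c(t))-\varphi(\dot c'(t))\big)\,dt\Big|<\eta\tau .
\end{equation}
For small $r$ this holds with $\tau=1$, by uniform continuity. If $\varphi|_\cH$ is constant and $r$ is arbitrary, apply (G2). Either both lines are singular, and the integrand vanishes; or $c'(t)=c(t+\theta)$ with $|\theta|\le3r$, and the left side is at most $6r\|\varphi\|_\infty$. So any large $\tau$ works.

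There is $L>0$ such that \eqref{eq:block} already holds for neighbors on $[-L,\tau+L]$. Otherwise, since $M$ is compact, $\Gamma$-translates of counterexamples with $L\to\infty$ would accumulate on neighbors on $\bR$ that violate \eqref{eq:block}.

Now extend the lifts of $\alpha$ and $\alpha'$ to lines $c,c'$ with $c(0)=x$ and $c'(0)=x'$. The two lengths differ by at most $2r$, so by (G1) these lines are neighbors on $[0,\ell(\alpha)]$. Apply \eqref{eq:block} to consecutive blocks of length $\tau$ in $[L,\ell(\alpha)-L]$. The part of $[0,\ell(\alpha)]$ left over has length at most $2L+\tau$, so $C=(4L+2\tau+2r)\|\varphi\|_\infty$ works.
\end{proof}

Let $A,A'$ be families. Suppose that a map $A\to A'$ has fibers of bounded cardinality and sends each segment to an $r$-close one. Comparing the two series term by term, we get
\begin{equation}\label{eq:compare}
 \begin{aligned}
 P(A)&\le P(A')+\eta&&\text{if $r$ is small enough in terms of $\eta$,}\\
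 P(A)&\le P(A')&&\text{for any $r$, if $\varphi|_\cH$ is constant.}
 \end{aligned}
\end{equation}

\subsection{Topological pressure and critical exponent}\label{sec:top}

A set of geodesic segments $c\colon[0,T]\to M$ is \emph{$\varepsilon$-separated} if any two of them are at distance at least $\varepsilon$ at some time. For a compact invariant set $K$,
\[
 P_{top}(\varphi,K)\eqdef\lim_{\varepsilon\to0}\limsup_{T\to\infty}\frac1T\log\sup_E\sum_{c\in E}e^{\int_c\varphi},
\]
where $E$ ranges over the $\varepsilon$-separated sets of segments of length $T$ tangent to $K$. This is the usual definition, for the metric $\max_{0\le t\le1}d(c_u(t),c_{u'}(t))$ on $T^1M$. We omit $K$ when $K=T^1M$. The variational principle \cite[Theorem 9.10]{Wal:82}, in its form for flows \cite{BowRue:75}, states that $P_{top}(\varphi)=P_\cM(\varphi)$.

\begin{lemma}\label{lem:easy}
Let $x\in X$ and let $K$ be a compact invariant set.
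\begin{enumerate}
\item $\delta_{\Gamma,\varphi,x}\le P_{top}(\varphi)$ and $P_{Gur}(\varphi,K)\le P_{top}(\varphi,K)$.
\item $P_{Gur}(\varphi)\le\delta_{\Gamma,\varphi}$.
\item If $\varphi|_\cH$ is constant, then $P_{top}(\varphi)\le\delta_{\Gamma,\varphi,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two loops at $x$, or two orbits of $\Pi$, with lengths $\ell,\ell'\in[T,T+\rho)$. Suppose that they stay at distance less than $\rho$ on $[0,T]$. By \eqref{eq:rho}, so do two lifts $c,c'$. Write $c(\ell)=\gamma c(0)$ and $c'(\ell')=\gamma'c'(0)$. Then $d(\gamma c(0),\gamma'c(0))\le4\rho$, so $\gamma=\gamma'$, and the two loops or orbits coincide. Thus the restrictions to $[0,T]$ form a $\rho$-separated set. Restricting changes each integral by at most $\rho\|\varphi\|_\infty$, and both inequalities follow.

(2) Given $\eta$, take $r$ as in \eqref{eq:compare}, and a finite set $Y\subset X$ with $r$-dense projection in $M$. Each $\beta\in\Pi$ lifts to a segment $[z,\gamma z]$ with $z$ within $r$ of some $y\in Y$. It is $r$-close to the loop $[y,\gamma y]$, and $\gamma$ determines $\beta$. So $P(\Pi)\le\max_{y\in Y}\delta_{\Gamma,\varphi,y}+\eta$.

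(3) Fix $\varepsilon>0$. Choose times $T_j$ with $T_{j+1}\ge T_j+1$, and $\varepsilon$-separated sets $E_j$ of segments of length $T_j$, that realize the upper limit in the definition of $P_{top}(\varphi)$. That upper limit is then $P(\bigcup_jE_j)$. Let $D$ be the diameter of $M$, and cover $B(x,D)$ by finitely many sets of diameter less than $\varepsilon$. Lift each $c\in E_j$ so that $c(0)\in B(x,D)$, and choose $\gamma$ with $\gamma^{-1}c(T_j)\in B(x,D)$. Then $c$ is $D$-close to the loop $[x,\gamma x]$.

Given $\gamma$, there are at most $4D+1$ possible values of $j$. Given $\gamma$ and $j$, (G1) shows that $c$ is determined by the members of the cover containing $c(0)$ and $\gamma^{-1}c(T_j)$. So \eqref{eq:compare} gives $P(\bigcup_jE_j)\le\delta_{\Gamma,\varphi,x}$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{Gurevich pressure}

The following lemma is the heart of the proof.

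\begin{lemma}\label{lem:main}
Suppose that $\varphi|_\cH$ is constant and $\delta_{\Gamma,\varphi,o}>0$. Then there is a compact invariant set $K\subset\cR$ with $K\ne T^1M$ and $P_{Gur}(\varphi,K)\ge0$.
\end{lemma}

\begin{proof}
Fix $\eta\in(0,\delta_{\Gamma,\varphi,o})$, take $C$ from Lemma~\ref{lem:dist} with $r=\rho$, and put
\[
 p(s)\eqdef\exp\Big(\int_o^{so}\varphi-\eta\,d(o,so)-C\Big),\qquad s\in\Gamma .
\]

\emph{The alphabet.} Choose disjoint open sets $V_1,V_2\subset V$ that meet $\partial X$, and apply Lemma~\ref{lem:finite} to $V_1$. For $f,f'\in F$, the loop at $o$ given by $f\gamma f'^{-1}$ lifts to $[f^{-1}o,\gamma f'^{-1}o]$. So it is $r$-close to the loop of $\gamma$, with $r$ depending only on $F$. By \eqref{eq:compare}, the loops of $\Gamma(V_1)$ have pressure $\delta_{\Gamma,\varphi,o}>\eta$. Hence for some $T$ the finite set
\[
 S_1\eqdef\{s\in\Gamma(V_1)\colon T\le d(o,so)<T+\rho\}
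\]
satisfies $\sum_{s\in S_1}p(s)\ge1$, and therefore $\sum_{s\in S_1}\min\{1,p(s)\}\ge1$. Let $S$ consist of $S_1$ and one element of $\Gamma(V_2)$, which is nonempty by Lemma~\ref{lem:finite}. Then
\[
 q\eqdef\sum_{s\in S}\min\{1,p(s)\}>1 .
\]

The shadows of the elements of $S$ are pairwise disjoint. Indeed, $V_1\cap V_2=\emptyset$; and if a segment issuing from $o$ meets $B(so,\rho)$ and $B(s'o,\rho)$ with $s,s'\in S_1$, then $d(so,s'o)\le5\rho$, so $s=s'$. By Lemma~\ref{lem:product}(1), a product of elements of $S$ thus determines its first letter. Cancelling and repeating, we see that distinct words of length $n$ give distinct elements of $\Gamma$.

\emph{The periodic orbits.} Put $L=\max_{s\in S}d(o,so)+2\rho$. Let $K$ be the union of the orbits that meet the projection of $W$ during every closed time interval of length $L$. This set is compact, invariant, and contained in $\cR\setminus\beta_0$.

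Let $w=s_1\cdots s_n$ be a word in $S$, with axis $c$ and times $t_i$ as in Lemma~\ref{lem:product}(2). The segment $c|_{[t_{i-1},t_i]}$ is $\rho$-close to the loop of $s_i$. So its length is at most $L$, and the integral of $\varphi$ over it is at least $\log p(s_i)$. Hence $c|_{[t_0,t_n]}$ runs $m\ge1$ times around an orbit $\beta_w\in\Pi_\cR$ contained in $K$, where $m\ell(\beta_w)\le nL$, and
\begin{equation}\label{eq:weight}
 \int_{\beta_w}\varphi\ \ge\ \frac1m\sum_{i=1}^n\log p(s_i)\ \ge\ \sum_{i=1}^n\log\min\{1,p(s_i)\}.
\end{equation}

\emph{The count.} Fix a parametrized orbit $\beta$. If $\beta_w=\beta$, then up to a shift of time the axis of $w$ is a lift of $\beta$ that visits $B(o,\rho)$ at some time in $[0,\ell(\beta))$. Two lifts whose visiting times differ by at most $\rho$ coincide, by \eqref{eq:rho}. So there are at most $2\ell(\beta)/\rho$ such lifts. The element $w$ is determined by its axis and by $m\le nL/\ell(\beta)$. Thus at most $2nL/\rho$ words of length $n$ give the orbit $\beta$. Summing the exponential of \eqref{eq:weight} over all words of length $n$, we obtain
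\[
 \sum_{\beta\in\Pi,\ \beta\subset K}e^{\int_\beta\varphi}\ \ge\ \frac{\rho}{2nL}\,q^n\qquad\text{for every }n\ge1.
\]
As $q>1$, the series diverges. Hence $P_{Gur}(\varphi,K)\ge0$.
\end{proof}

\subsection{Basic sets}

This subsection is needed only for the assertion on the sets $\Lambda_k$, and it does not involve the potential. Let $M$ be a surface, so that $\partial X$ is a circle. We use three more classical facts.
\begin{itemize}
\item[(S1)] The lines joining two disjoint closed arcs of $\partial X$ all meet one compact subset of $X$ \cite{Mor:24}.
\item[(S2)] A compact invariant subset of $\cR$ is hyperbolic. Indeed, by compactness its orbits meet negative curvature within a bounded time, so stable Jacobi fields contract and unstable ones expand at a uniform rate.
\item[(S3)] The periodic orbits of a locally maximal hyperbolic set lie in finitely many basic sets contained in it (Smale's spectral decomposition, see \cite[Chapter 5]{FisHas:19}).
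\end{itemize}

\begin{lemma}\label{lem:basic}
If $K\subset\cR$ is compact and invariant, and $K\neq T^1M$, then some $\Lambda_k$ contains all the periodic orbits of $K$.
\end{lemma}

\begin{proof}
By (G3), $\cR$ is dense, and some ray of $X$ projects to a half-orbit that accumulates on all of $T^1M$. By (G2), any ray with the same endpoint accumulates on every regular vector, so it is dense too. Hence, by (G3) again, there is a dense set $Q\subset\partial X$ such that every line with an endpoint in $Q$ projects to a dense orbit.

Let $I,J\subset\partial X$ be open arcs with disjoint closures and with endpoints in $Q$. The vectors $u\in T^1X$ with $(u^-,u^+)\in I\times J$ project to an open invariant subset of $T^1M$, which we call a \emph{hole}. Every vector outside $K$ lies in a hole disjoint from $K$. Otherwise, shrinking $I$ and $J$ to the endpoints of a lift $u$ of this vector, (S1) would give a line tangent to the lift of $K$ with endpoints $u^\pm$; by (G2) this line would be $c_u$.

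Cover the compact set $\cH$, and one vector outside $K$, by finitely many holes disjoint from $K$. Let $\Lambda$ be the complement of their union. It is compact and invariant, $K\subset\Lambda\subset\cR$, and $\Lambda\ne T^1M$.

For each of these holes, take the vectors with $(u^-,u^+)\in\overline I\times\overline J$ that are based in the compact set given by (S1). Their projections form a compact set $Z\subset T^1M$, which meets every orbit outside $\Lambda$. Conversely, an orbit that meets $Z$ either lies in one of the holes or is dense, so it is not in $\Lambda$. Thus $\Lambda$ is the union of the orbits that avoid $Z$, and it is locally maximal. By (S2) and (S3), its periodic orbits lie in finitely many basic sets contained in $\Lambda$. None of these is the dense set $\cR$, so each lies in some $\Lambda_k$. Take the largest such $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

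The first inequality in \eqref{eq:ineq} is clear. The rest is Lemma~\ref{lem:easy}(1)--(2) and the variational principle.

Suppose that $\varphi|_\cH$ is constant. By Lemma~\ref{lem:easy}(1) and (3), $\delta_{\Gamma,\varphi,x}=P_{top}(\varphi)$ for every $x$. Let $\sigma<P_{top}(\varphi)$. Subtracting $\sigma$ from $\varphi$ lowers all pressures by $\sigma$, so Lemma~\ref{lem:main} applied to $\varphi-\sigma$ gives a compact invariant set $K\subset\cR$, $K\ne T^1M$, with
\[
 \sigma\le P_{Gur}(\varphi,K)\le P_{Gur,\cR}(\varphi).
\]
If $M$ is a surface, Lemma~\ref{lem:basic} and Lemma~\ref{lem:easy}(1) also give an index $k$ with
\[
 \sigma\le P_{Gur}(\varphi,\Lambda_k)\le P_{top}(\varphi,\Lambda_k)\le P_{top}(\varphi).
\]
Letting $\sigma\to P_{top}(\varphi)$ proves \eqref{eq:equal} and the assertion on the sets $\Lambda_k$.

Finally, let $\varphi$ be any continuous potential satisfying \eqref{eq:cond}. We can assume that $\Pi_\cH\neq\emptyset$. Let $a$ be the maximum and $b$ the infimum in \eqref{eq:cond}. Then $\int_\beta\varphi\le a\,\ell(\beta)$ on $\Pi_\cH$, and $\int_\beta\varphi\ge b\,\ell(\beta)$ on $\Pi_\cR$. The set $\Pi_\cR$ is infinite, by \eqref{eq:equal} for the zero potential, so $h_\cR$ is the critical exponent of $\sum_{\beta\in\Pi_\cR}e^{-\sigma\ell(\beta)}$. Therefore
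\[
 P(\Pi_\cH)\le a+h_\cH<b+h_\cR\le P(\Pi_\cR),
\]
and $P_{Gur}(\varphi)=\max\{P(\Pi_\cR),P(\Pi_\cH)\}=P_{Gur,\cR}(\varphi)$.\qed

\begin{thebibliography}{99}

\bibitem{AbeMarSoi:95} H.~Abels, G.~A. Margulis, and G.~A. Soifer, \emph{Semigroups containing proximal linear maps}, Israel J. Math. \textbf{91} (1995), 1--30.

\bibitem{Amr:13} A.~Amroun, \emph{On the growth of hyperbolic geodesics in rank 1 manifolds}, arXiv:1306.0384.

\bibitem{Bal:82} W.~Ballmann, \emph{Axial isometries of manifolds of non-positive curvature}, Math. Ann. \textbf{259} (1982), 131--144.

\bibitem{Bal:95} W.~Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BisJon:97} C.~J. Bishop and P.~W. Jones, \emph{Hausdorff dimension and Kleinian groups}, Acta Math. \textbf{179} (1997), 1--39.

\bibitem{BowRue:75} R.~Bowen and D.~Ruelle, \emph{The ergodic theory of Axiom A flows}, Invent. Math. \textbf{29} (1975), 181--202.

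\bibitem{BCFT:18} K.~Burns, V.~Climenhaga, T.~Fisher, and D.~J. Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. \textbf{28} (2018), 1209--1259.

\bibitem{BurGel:14} K.~Burns and K.~Gelfert, \emph{Lyapunov spectrum for geodesic flows of rank 1 surfaces}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 1841--1872.

\bibitem{FisHas:19} T.~Fisher and B.~Hasselblatt, \emph{Hyperbolic flows}, Zurich Lectures in Advanced Mathematics, European Mathematical Society, 2019.

\bibitem{GelSch:14} K.~Gelfert and B.~Schapira, \emph{Pressures for geodesic flows of rank one manifolds}, Nonlinearity \textbf{27} (2014), 1575--1594; arXiv:1310.4088.

\bibitem{Kni:98} G.~Knieper, \emph{The uniqueness of the measure of maximal entropy for geodesic flows on rank 1 manifolds}, Ann. of Math. (2) \textbf{148} (1998), 291--314.

\bibitem{Man:79} A.~Manning, \emph{Topological entropy for geodesic flows}, Ann. of Math. (2) \textbf{110} (1979), 567--573.

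\bibitem{Mor:24} H.~M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. \textbf{26} (1924), 25--60.

\bibitem{PauPolSch:15} F.~Paulin, M.~Pollicott, and B.~Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque \textbf{373} (2015).

\bibitem{Pol:96} M.~Pollicott, \emph{Closed geodesic distribution for manifolds of non-positive curvature}, Discrete Contin. Dynam. Systems \textbf{2} (1996), 153--161.

\bibitem{Wal:82} P.~Walters, \emph{An introduction to ergodic theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem{Wu:25} W.~Wu, \emph{Patterson--Sullivan construction of equilibrium states and weighted counting in nonpositive curvature}, arXiv:2509.09924.

\bibitem{Yan:19} W.~Yang, \emph{Statistically convex-cocompact actions of groups with contracting elements}, Int. Math. Res. Not. IMRN (2019), no.~23, 7259--7323.

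\end{thebibliography}

\end{document}
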